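\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathit{Rev}}

\title{A Short Proof that Deterministic Dynamic\\ Mechanism Design is \NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers two items, one after the other, to a buyer who learns her
valuation for each item only when it comes up for sale. Papadimitriou,
Pierrakos, Psomas and Rubinstein proved that maximizing revenue over
deterministic, truthful, ex-post individually rational mechanisms is strongly
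\NP-hard in this setting. We give a short, self-contained proof of their theorem,
by a reduction from \textsc{Vertex Cover}. All types of the buyer are equally
likely, and their second stage distributions are mean-preserving spreads of a
single distribution. As a result, the incentive constraints can be read directly
off the graph.
\end{abstract}

\section{Introduction}

Suppose that a seller has one item to sell today and another to sell tomorrow,
both to the same buyer. The two valuations come from a known joint distribution,
and today the buyer sees only the first. The seller can promise a discount on
tomorrow's item in return for a higher payment today. The buyer, however, must
never end up paying more than the value she receives. Which promises should the
seller make? Papadimitriou, Pierrakos, Psomas and Rubinstein~\cite{PPPR} showed
that, for deterministic mechanisms, answering this question is strongly \NP-hard.

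A reduction has to control how much each type of buyer likes the promise made to
every other type. This looks delicate, because the worth of a promised price
depends on the whole distribution above that price. But there is an easy way to
change the worth of one price and leave the others alone.

\begin{example}\label{ex:tent}
Write $s^+=\max\{s,0\}$. A buyer with valuation $w$ gets utility $(w-q)^+$ from
a posted price $q$. Take two equally likely outcomes in which her valuation is
$z$, and change them to $z-1$ and $z+1$. Her utility, summed over these two
outcomes, increases by
\begin{equation}\label{eq:tent}
(z-1-q)^+ + (z+1-q)^+ - 2(z-q)^+ \;=\; (1-|q-z|)^+ .
\end{equation}
If $z$ is an integer, the price $z$ has become more attractive, and every other
integer price is worth exactly what it was worth before.
\end{example}

\subsection*{Our results}

We use Example~\ref{ex:tent} to reprove the main theorem of~\cite{PPPR} in full
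(Theorem~\ref{thm:main}). The only outside fact we need is the \NP-hardness of
\textsc{Vertex Cover}~\cite{Karp}.

From the original reduction we keep the general plan: one type per vertex, two
candidate offers for each of these types, and one more type, with a low first
stage valuation, that restricts what can be offered. In~\cite{PPPR} the plan is
carried out with recursively defined prices and type probabilities, and with
distributions tuned interval by interval. The verification takes nine claims
spread over three appendices. Two changes remove this work.

First, we derive all second stage distributions from one base distribution,
using Example~\ref{ex:tent}, and we place all offers on one indifference curve
of the base type. The base distribution then cancels from the incentive
constraints, and only the adjacency relation remains. Second, we account for
revenue as welfare minus utility. Welfare is monotone in the second stage price,
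so we never have to compare the revenues of the various possible prices.

Section~\ref{sec:model} defines the problem, and Section~\ref{sec:reduction}
contains the whole reduction.

\subsection{Related work}

The closest work is~\cite{PPPR}, which contains the only earlier proof of
Theorem~\ref{thm:main} that we know of. That paper also gives polynomial time
algorithms for independent stages and for randomized mechanisms. Ashlagi,
Daskalakis and Haghpanah~\cite{ADH} study the structure of optimal randomized
mechanisms under ex-post individual rationality. Zhang and Conitzer~\cite{ZC}
prove hardness for a general dynamic model with a long time horizon.

\paragraph{Tools.}
The individual tools we use are classical. The description of deterministic
mechanisms as menus of options (Lemma~\ref{lem:menu}) is familiar from
sequential screening~\cite{CL} and appears in~\cite{PPPR}; we include a proof.
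The operation in Example~\ref{ex:tent} is a mean-preserving spread~\cite{RS},
and \eqref{eq:tent} is the payoff of the butterfly spread of option
pricing~\cite{BL}. Adding the incentive constraints of two types to eliminate
payments is the two-cycle case of Rochet's cyclic monotonicity~\cite{Rochet}.

\paragraph{Other reductions from vertex cover.}
\textsc{Vertex Cover} is a standard source of hardness in pricing; see, for
example,~\cite{GHKKKM}. A recent reduction of Neoh et al.~\cite{Neoh}, for a
different mechanism design problem, also combines a guard type with vertex types
whose utilities are small perturbations of a common function.

\section{The mechanism}\label{sec:model}

An instance of \textsc{Two-stage Mechanism}~\cite{PPPR} lists finitely many
types and their probabilities. Type $i$ has a valuation $v_i\ge 0$ for the first
item, and the $v_i$ are distinct. Her valuation $w\ge0$ for the second item is
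drawn, after the first stage, from a finitely supported distribution $f_i$ whose
support contains $0$. Let $V^{(2)}$ be the union of these supports.

In a deterministic mechanism the buyer first reports a type $j$, receives
$x_j\in\{0,1\}$ units of the first item, and makes a payment. She then learns
$w$, reports some $b\in V^{(2)}$, receives $y(j,b)\in\{0,1\}$ units of the
second item, and makes another payment. Let $P(j,b)\in\mathbb{R}$ be the sum of
the two payments. The seller maximizes the expected total payment under truthful
reports, subject to the following conditions for every type $i$.
\begin{itemize}
\item \emph{Second stage truthfulness.} For each $w$ in the support of $f_i$,
the report $b=w$ maximizes $w\,y(i,b)-P(i,b)$.
\item \emph{First stage truthfulness.} The report $j=i$ maximizes
$v_ix_j+\E_{w\sim f_i}\big[\max_b\,(w\,y(j,b)-P(j,b))\big]$.
\item \emph{Ex-post individual rationality (IR).} For each $w$ in the support of
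$f_i$, we have $v_ix_i+w\,y(i,w)-P(i,w)\ge0$.
\end{itemize}
One may also ask for the first and third conditions at every $w\in V^{(2)}$, or
for non-negative utility in each stage separately. The mechanisms we construct
meet these stronger requirements, so our proof covers these variants too.

\subsection{Semi-adaptive mechanisms}

A semi-adaptive mechanism is given by a \emph{menu}, which assigns to each type
$j$ a triple $(x_j,p_j,q_j)\in\{0,1\}\times\mathbb{R}\times[0,\infty]$. A buyer
who reports $j$ receives $x_j$ and pays $p_j$. She is later offered the second
item at price $q_j$, and buys it if $w\ge q_j$. The expected utility and welfare
that type $i$ generates in the second stage at price $q$ are
\[
U_i(q)=\E_{w\sim f_i}\big[(w-q)^+\big],\qquad
W_i(q)=\E_{w\sim f_i}\big[w\cdot\mathbf{1}\{w\ge q\}\big].
\]
Both functions are non-negative and non-increasing. If type $i$ reports $j$, her
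expected utility is
\[
u(i,j)=v_ix_j-p_j+U_i(q_j).
\]
Write $u_i=u(i,i)$. A menu is \emph{feasible} if
\[
p_i\le v_ix_i\quad\text{(IR)}\qquad\text{and}\qquad
u_i\ge u(i,j)\quad\text{(IC)}\qquad\text{for all } i,j .
\]
In particular, $u_i\ge0$ in a feasible menu. The expected payment of type $i$ is
her welfare minus her utility:
\begin{equation}\label{eq:rev}
\Rev_i=v_ix_i+W_i(q_i)-u_i .
\end{equation}

\begin{lem}\label{lem:menu}
Every feasible menu defines a truthful, ex-post IR mechanism. Conversely, for
every deterministic, truthful, ex-post IR mechanism there is a feasible menu
with at least as much revenue.
\end{lem}

\begin{proof}
A posted price is truthful and gives non-negative utility for every $w$, so the
first statement follows from (IR) and (IC).

For the converse, keep $x_j$ and let $p_j=\min_b P(j,b)$. Define $q_j\ge 0$ by
$p_j+q_j=\min\{P(j,b):y(j,b)=1\}$, where an empty minimum is $\infty$. Then for
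every $w\ge0$,
\[
\max_b\,\big(w\,y(j,b)-P(j,b)\big)=(w-q_j)^+-p_j .
\]
Hence first stage truthfulness is exactly (IC). By second stage truthfulness, an
honest buyer attains this maximum. Thus type $i$ has expected utility $u_i$, and
ex-post IR at $w=0$ gives (IR). Also, she receives the second item only if
$w\ge q_i$, since otherwise she would get at most $w-q_i-p_i<-p_i$. Her expected
welfare is therefore at most $v_ix_i+W_i(q_i)$, and her expected payment is at
most $\Rev_i$.
\end{proof}

\section{Deterministic mechanisms are \NP-hard}\label{sec:reduction}

\begin{thm}[\cite{PPPR}]\label{thm:main}
It is strongly \NP-hard to compute a revenue-maximizing deterministic mechanism
for \textsc{Two-stage Mechanism}.
\end{thm}

We reduce from \textsc{Vertex Cover}: given a simple graph $G=([n],E)$ with
$n\ge2$ and an integer $0\le k<n$, decide whether some set of at most $k$
vertices meets every edge. This problem is \NP-hard~\cite{Karp}.

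\subsection{Outline}

There is a type $i$ for each vertex, and a base type $0$. The seller would like
to give type $i$ a low second stage price and collect the resulting surplus in
the first stage. But (IR) caps the first stage payment, so a price much below a
certain integer $a_i$ would attract type $0$. This leaves two sensible prices:
$a_i$, and the slightly less profitable $a_i+1$.

We give type $i$ a small extra liking for her own high price $a_i+1$, and for
the low prices $a_j$ of her neighbors. If she is given her high price, she envies
nobody. If two neighbors are both given their low prices, they would like to
swap. So the types with high prices must form a vertex cover, and each of them
costs the seller nearly the same amount.

\subsection{Construction}

Let
\[
H=3n^2,\qquad K=100n^4,\qquad a_i=H-2i\quad(i=0,1,\dots,n).
\]
The types $0,1,\dots,n$ are equally likely, and $v_i=K+2i$. Each type draws her
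second stage valuation uniformly from an urn of $K$ numbered tickets.
\begin{itemize}
\item The urn of type $0$ has one ticket of value $0$, two tickets of each value
$H-2n,\dots,H-1$, and $K-4n-1$ tickets of value $H$.
\item For $i\in[n]$, let
\[
T_i=\{a_i+1\}\cup\{a_j:\{i,j\}\in E\}\;\subseteq\;\{H-2n,\dots,H-1\}.
\]
The urn of type $i$ is a copy of the urn of type $0$ in which, for each
$z\in T_i$, the two original tickets of value $z$ are changed to $z-1$ and
$z+1$. We also set $T_0=\emptyset$.
\end{itemize}
Table~\ref{table:edge} shows the smallest example.

\begin{table}[ht]
\centering
\begin{tabular}{|l|ccccccc|}
\hline
Ticket value & $0$ & $7$ & $8=a_2$ & $9$ & $10=a_1$ & $11$ & $12=a_0$\\ \hline
Type $0$, $T_0=\emptyset$ & 1 & 0 & 2 & 2 & 2 & 2 & 1591\\
Type $1$, $T_1=\{8,11\}$  & 1 & 1 & 0 & 3 & 3 & 0 & 1592\\
Type $2$, $T_2=\{9,10\}$  & 1 & 0 & 3 & 1 & 1 & 3 & 1591\\ \hline
\end{tabular}
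\caption{The number of tickets of each value when $G$ is a single edge.}
\label{table:edge}
\end{table}

\begin{claim}\label{cla:urns}
Let $g_i(q)=\sum_{z\in T_i}(1-|q-z|)^+$ and $\delta=(4n+1)/K$.
\begin{enumerate}
\item[(a)] For every type $i$, we have $U_i=U_0+g_i/K$.
\item[(b)] For $i\in[n]$, the function $g_i$ vanishes on $[a_i-1,a_i]$, and urn
$i$ has exactly three tickets of value $a_i$.
\item[(c)] In every urn the values are integers in $[0,H]$, and
$\Pr[w<H]\le\delta$. Moreover, $(n+1)H\delta\le 3/10$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (a) is \eqref{eq:tent}, summed over $z\in T_i$. For (b), note that $T_i$
contains $a_i+1$, but neither $a_i$ nor $a_i-1$, because the $a_j$ are distinct
and have the same parity. So $g_i=0$ on $[a_i-1,a_i]$, and the value $a_i$ keeps
its two tickets and gains exactly one. For (c), the changed tickets stay in
$[H-2n-1,H]$, and the $K-4n-1$ original tickets of value $H$ are never changed.
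Finally, $(n+1)H\delta\le 2n\cdot 3n^2\cdot 5n/K=3/10$.
\end{proof}

We measure a menu by its \emph{loss} $L$ against a fixed benchmark $B$:
\[
B=\sum_{i=0}^n\big(K+W_i(a_i)\big),\qquad L=B-\sum_{i=0}^n\Rev_i .
\]
The expected revenue of the menu is $(B-L)/(n+1)$.

\subsection{Soundness}

\begin{lem}\label{lem:sound}
If a feasible menu has loss $L\le 1/10$, then $C=\{i\in[n]:q_i>a_i\}$ is a
vertex cover, and $L\ge 3(H-2n)|C|/K$.
\end{lem}

\begin{proof}
\emph{Every type receives the first item.} Otherwise \eqref{eq:rev} gives
\[
\sum_i\Rev_i\le n(K+2n)+(n+1)H\le nK+8n^3<(n+1)K-1\le B-1,
\]
so that $L>1$.

Since $x_0=1$, type $i$ can report $0$ and obtain $u_i\ge v_i-p_0\ge v_i-v_0=2i$.
By \eqref{eq:rev}, we get $\Rev_i\le K+W_i(q_i)$ for $i\in[n]$, while
$\Rev_0=K+W_0(q_0)-u_0$. Summing,
\begin{equation}\label{eq:loss}
L\;\ge\;u_0+\sum_{i=0}^n\big(W_i(a_i)-W_i(q_i)\big).
\end{equation}

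\emph{Every type has $q_i>a_i-1$.} The quantity $W_i(a_i)$ already counts all
tickets of value $H$, so by Claim~\ref{cla:urns}(c) each term of the sum in
\eqref{eq:loss} is at least $-H\delta$. Hence $u_0\le L+(n+1)H\delta\le 4/10$.
If $q_i\le a_i-1=H-(2i+1)$ for some $i\in\{0,\dots,n\}$, then type $0$ would do
better by reporting $i$, because $p_i\le v_i$ and
\[
u(0,i)\;\ge\; v_0-v_i+U_0(q_i)\;\ge\;-2i+(1-\delta)(2i+1)
\;=\;1-(2i+1)\delta\;\ge\;7/10 .
\]

\emph{Each vertex of $C$ is costly.} Valuations are integers and $q_i>a_i-1$, so
every term of \eqref{eq:loss} is non-negative. If $i\in C$, the three tickets of
value $a_i$ do not buy at price $q_i$, so
$W_i(a_i)-W_i(q_i)\ge 3a_i/K\ge 3(H-2n)/K$. This proves the bound on $L$.

\emph{The set $C$ is a vertex cover.} Suppose that $\{i,j\}\in E$ and
$i,j\notin C$. Then $q_i\in(a_i-1,a_i]$ and $q_j\in(a_j-1,a_j]$. Add the
constraints $u_i\ge u(i,j)$ and $u_j\ge u(j,i)$. The first stage terms cancel,
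and by Claim~\ref{cla:urns}(a) so does $U_0$. What remains is
\[
g_i(q_i)+g_j(q_j)\;\ge\; g_i(q_j)+g_j(q_i).
\]
The left side is zero by Claim~\ref{cla:urns}(b). The right side is positive,
since $a_j\in T_i$ and $|q_j-a_j|<1$. This is a contradiction.
\end{proof}

\subsection{Completeness}

\begin{lem}\label{lem:complete}
For every vertex cover $C\subseteq[n]$ there is a feasible menu with loss
$L\le 3H|C|/K$.
\end{lem}

\begin{proof}
For $i=0,\dots,n$, set
\[
x_i=1,\qquad
q_i=\begin{cases}a_i+1& \text{if } i\in C,\\ a_i&\text{if } i\notin C,\end{cases}
\qquad p_i=K+U_0(q_i).
\]
Condition (IR) holds because $U_0(q_i)\le H-q_i\le 2i$. All the $q_j$ are
integers, so Claim~\ref{cla:urns}(a) gives
\[
u(i,j)=2i+\frac{g_i(q_j)}{K}=2i+\frac{\mathbf{1}\{q_j\in T_i\}}{K}.
\]
If $i\in C$, then $q_i\in T_i$, so the truth is optimal. If $i\notin C$, then no
price on the menu lies in $T_i$: the price $a_i+1$ is not used, and every
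neighbor $j$ of $i$ is in $C$, so $a_j$ is not used either. Such a type is
indifferent among all reports. Thus (IC) holds.

By \eqref{eq:rev} and Claim~\ref{cla:urns}(b), we have $\Rev_i=K+W_i(a_i)$ for
$i\notin C$, and $\Rev_i=K+W_i(a_i)-(3a_i+1)/K$ for $i\in C$. Since
$3a_i+1\le 3H$ for $i\in[n]$, the loss is at most $3H|C|/K$.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has a vertex cover of size at most $k$, then Lemma~\ref{lem:complete}
gives a feasible menu with loss at most $3Hk/K$. Conversely, suppose that a
feasible menu has loss at most $3Hk/K$. This is less than $9n^3/K<1/10$, so
Lemma~\ref{lem:sound} gives a vertex cover $C$ with
\[
|C|\;\le\;\frac{Hk}{H-2n}\;=\;k+\frac{2k}{3n-2}\;<\;k+1 .
\]
By Lemma~\ref{lem:menu}, then, $G$ has a vertex cover of size at most $k$ if and
only if some deterministic, truthful, ex-post IR mechanism has expected revenue
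at least
\[
\theta=\frac{B-3Hk/K}{n+1}.
\]
Given an optimal mechanism, we can compute its revenue and compare it with
$\theta$.

The construction takes polynomial time. All valuations are integers of size at
most $K+2n$. All joint probabilities, as well as $\theta\le K+H$, are integer
multiples of $1/((n+1)K)$. So every numerator and denominator is bounded by a
polynomial in $n$, and the hardness is strong.
\end{proof}

\begin{remark}
The decision problem is also in \NP, by the linear program that~\cite{PPPR} uses
for a constant number of types. For each type $i$, guess $x_i$ and the least
$s_i\in V^{(2)}\cup\{\infty\}$ with $s_i\ge q_i$. If $s_i\in\{0,\infty\}$, fix
$q_i=s_i$. Otherwise, confine $q_i$ to the closed interval between $s_i$ and the
preceding point of $V^{(2)}$, on which every $U_j$ is affine. Then (IR) and (IC)
are linear constraints. The linear function $p_i+q_i\Pr_{w\sim f_i}[w\ge s_i]$,
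with $\infty\cdot0=0$, is at most $\Rev_i$, and equals it for the correct guess.
So the optimal revenue is the best value of these linear programs. In particular
it is attained, by a menu of polynomial bit length.
\end{remark}

\section{Discussion and Future Work}

The hard instances above are quite special. The first stage valuation is
uniform, all second stage distributions have the same mean, and any two of them
are within total variation distance $4n/K=1/(25n^3)$. An inverse polynomial
amount of correlation is therefore enough to make exact optimization hard,
although independent stages are tractable~\cite{PPPR}.

Our reduction does not settle two questions raised in~\cite{PPPR}. The first is
whether the problem is APX-hard; the relative gap in revenue that we obtain is
only inverse polynomial. The second is whether the problem is tractable when a
higher first stage valuation implies a stochastically higher second stage
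valuation. In that case the differences $U_i-U_j$ are monotone, so the functions
$g_i$ are not available and another way of encoding edges would be needed.

\end{document}
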